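\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{AlphTheorem}{Theorem}
\renewcommand{\theAlphTheorem}{\Alph{AlphTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\tr}{tr}
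\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\title{Asymmetric graphs with universal quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact matrix quantum group is a subquotient of the quantum automorphism group of a finite graph if and only if it is of Kac type, and that the graph can always be chosen asymmetric. This is a quantum Frucht theorem for ordinary graphs, and it covers all finite quantum groups and all compact Lie groups.

Our construction glues three Hadamard graphs into a triangle. We first show that the quantum automorphism group of this graph acts on a matrix algebra, and then use an explicit representation to show that every quantum automorphism of the matrix algebra is accounted for.

We also show that the classical Lie groups $\PU(2^k)$, starting with $\SO(3)$, are quotients of quantum automorphism groups of asymmetric graphs, and that our graphs have the smallest possible number of vertices, up to a constant factor.
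\end{abstract}

\maketitle

\section{Introduction}

Every finite graph $G$ has a quantum automorphism group $\Qut(G)$, which is a compact quantum group containing the classical automorphism group $\Aut(G)$. Two basic questions are how far apart these two objects can be, and which quantum groups can be found in graphs at all.

On the first question, van Dobben de Bruyn, Roberson and Schmidt \cite{DRS} showed that $\Qut(G)$ can be non-trivial when $\Aut(G)$ is trivial. Their examples, like those of \cite{RS}, are duals of solution groups. By Slofstra's embedding theorem \cite{Slo}, solution groups contain all finitely presented groups, and this approach has since led to an Adian--Rabin theorem for graphs \cite{DS}. However, every quantum subgroup and every quotient of a group dual is again a group dual, so the approach cannot produce any other kind of symmetry.

The classical version of the second question is settled by Frucht's theorem \cite{Fru}. Its literal quantum analog is false \cite{BM}, and some finite quantum groups do not even act faithfully on a finite set \cite{BBN}. A Frucht theorem for finite quantum groups was proved in \cite{BGMSW}, at the price of replacing the vertex set by a non-commutative algebra. Lie groups have also been found in graphs, but in deformed form. For example, the quantum automorphism group of a hypercube is a cocycle twist of an orthogonal group \cite{BBCo}, and that of the affine polar graph $VO^+(2k,2)$ is monoidally equivalent to a projective orthogonal group \cite{SY}.

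In this paper, we answer the second question up to \emph{subquotients}, that is, quantum subgroups of quotients. There is one evident restriction: $\Qut(G)$ is of Kac type, and hence so are its subquotients. We show that there is no other restriction, even if $G$ has no classical symmetry.

Our construction makes a classical graph simulate a non-commutative space. The quantum automorphism group $\Qut(M_n)$ of the matrix algebra $M_n$ is known to be a cocycle twist of the quantum symmetric group on $n^2$ points \cite{BBCu,BEHY}, and we build a graph that carries out this twist internally. It consists of three sets of $n^2$ vertices, joined pairwise by Hadamard graphs. The functions on the three sets generate a copy of $M_n\otimes M_{n^2}$ on which the quantum automorphism group acts. One of the Hadamard graphs makes the action on the second factor inner, and removing this inner part leaves an action on $M_n$. Once we know that this action is the universal one, we arrive at the following.

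\begin{AlphTheorem}[Main result]\label{thm:A}
A compact matrix quantum group $\GG$ is a subquotient of $\Qut(G)$ for some finite graph $G$ if and only if $\GG$ is of Kac type. In that case, $G$ can be chosen connected and asymmetric, with $O(d^2)$ vertices, where $d$ is the dimension of the fundamental representation of $\GG$.
\end{AlphTheorem}

Thus every finite quantum group, every compact Lie group, and each of the free quantum groups $O_d^+$ and $U_d^+$ is present among the quantum symmetries of an asymmetric graph. The word ``subquotient'' cannot be replaced by ``quantum subgroup'' or by ``quotient''; see Remark~\ref{rmk:sharp}.

\subsection*{Additional results}
We deduce Theorem~\ref{thm:A} from a more precise statement, in which no passage to a subgroup is needed.

\begin{AlphTheorem}\label{thm:B}
Let $n=2^k$ with $k\ge1$. Each of $\Qut(M_n)$ and the classical group $\PU(n)$ is a quotient of the quantum automorphism group of a connected asymmetric graph with $O(n^2)$ vertices.
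\end{AlphTheorem}

Taking $n=2$, we find a finite asymmetric graph whose quantum automorphism group acts on the $2$-sphere through the full rotation group $\SO(3)$. We are not aware of any earlier example of a quantum permutation group with a connected non-abelian Lie group as a subquotient.

Second, asymmetry is obtained by a general procedure, which shows that it places no restriction on quotients.

\begin{AlphTheorem}\label{thm:C}
For every vertex-colored graph $G$ there is a connected asymmetric graph $G'$ such that $\Qut(G)$ is a quotient of $\Qut(G')$.
\end{AlphTheorem}

Finally, the vertex counts in Theorems~\ref{thm:A} and~\ref{thm:B} have the right order of magnitude. In particular, no single finite graph is universal.

\begin{AlphTheorem}\label{thm:D}
Let $n\ge2$. If $\SU(n)$ or $\PU(n)$ is a subquotient of $\Qut(G)$, then $G$ has at least $n^2$ vertices.
\end{AlphTheorem}

\subsection*{Organization of the paper}
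In \S\ref{sec:prelim}, we fix notation and state the results that we use from the literature.

In \S\ref{sec:graph}, we define two vertex-colored graphs and construct actions of their quantum automorphism groups on $M_n$.

In \S\ref{sec:model}, we show that these actions give $\Qut(M_n)$ and $\PU(n)$ as quotients.

In \S\ref{sec:asym}, we remove the classical symmetries and the colors, which proves Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}.

In \S\ref{sec:lower}, we prove Theorem~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

We describe a compact quantum group $\GG$ by its Hopf $*$-algebra $\OO(\GG)$, which is spanned by the entries of its finite-dimensional unitary representations. This algebra always has a faithful $*$-representation on a Hilbert space. See \cite{NT} for background. We call $\GG$ a \emph{compact matrix quantum group} if $\OO(\GG)$ is generated as a $*$-algebra by the entries of one such representation. A matrix $u$ is \emph{biunitary} if both $u$ and $\bar u=(u_{ij}^*)$ are unitary. The quantum group $\GG$ is of \emph{Kac type} if its antipode is an involution, or equivalently, if all its finite-dimensional unitary representations are biunitary. The algebra $\OO(U_n^+)$ is the universal $*$-algebra generated by the entries of an $n\times n$ biunitary.

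\begin{definition}
We say that $\HH$ is a \emph{quotient} of $\GG$ if there is an injective Hopf $*$-homomorphism $\OO(\HH)\to\OO(\GG)$, and a \emph{quantum subgroup} of $\GG$ if there is a surjective Hopf $*$-homomorphism $\OO(\GG)\to\OO(\HH)$. A \emph{subquotient} is a quantum subgroup of a quotient.
\end{definition}

For classical compact groups, these are the usual notions. All graphs are finite and simple. A \emph{magic unitary} is a square matrix in which each row and each column consists of pairwise orthogonal projections with sum $1$.

\begin{definition}
For a vertex-colored graph $G$, the algebra $\OO(\Qut(G))$ is the universal $*$-algebra generated by a magic unitary $u=(u_{xy})_{x,y\in V(G)}$ that commutes with the adjacency matrix and has $u_{xy}=0$ when $x$ and $y$ have different colors. Its comultiplication is $\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy}$.
\end{definition}

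\begin{theorem}[{\cite[Theorems B and D]{DRS}}]\label{thm:DRS}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are non-isomorphic asymmetric graphs $F_0,F_1$ on a common vertex set, and a magic unitary $q$ over a non-zero $C^*$-algebra, such that $A_{F_0}q=qA_{F_1}$.
\item For every vertex-colored graph $G$ there is a connected uncolored graph $\operatorname{dc}(G)$ with the same classical and quantum automorphism groups. The number of vertices added in its construction depends only on the number of colors.
\end{enumerate}
\end{theorem}

An \emph{action} of $\GG$ on a finite-dimensional $C^*$-algebra $B$ is a unital $*$-homomorphism $\beta:B\to B\otimes\OO(\GG)$ that makes $B$ a comodule. We write $\tr$ for the normalized trace, and say that an action $\beta$ on $M_n$ is \emph{trace-preserving} if $(\tr\otimes\id)\beta(b)=\tr(b)1$. Conjugation by a biunitary representation is an example.

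\begin{theorem}[\cite{Wan,Ban}]\label{thm:Wang}
There is a compact quantum group $\Qut(M_n)$ with a trace-preserving action on $M_n$, such that every trace-preserving action of a compact quantum group $\GG$ on $M_n$ is induced by a unique Hopf $*$-homomorphism $\OO(\Qut(M_n))\to\OO(\GG)$. For the conjugation action of $U_n^+$, this homomorphism is injective. The abelianization of $\OO(\Qut(M_n))$ is $\OO(\PU(n))$.
\end{theorem}

The following notation is fixed until the end of \S\ref{sec:asym}. Let $n=2^k$, let $\F_4=\{0,1,\theta,\theta^2\}$, and let $\Lambda=\F_4^k$, so that $|\Lambda|=n^2$. Assign to $0,1,\theta,\theta^2$ the quaternion units $1,\mathsf i,\mathsf j,\mathsf k\in\SU(2)$, and let $W_\lambda\in M_n$ be the tensor product of the units assigned to the coordinates of $\lambda\in\Lambda$. These unitaries form an orthonormal basis of $(M_n,\tr)$. Define signs $\sigma,\omega,\eps$ by
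\[
W_\lambda W_\mu=\sigma(\lambda,\mu)W_{\lambda+\mu}=\omega(\lambda,\mu)W_\mu W_\lambda,\qquad W_\lambda^*=\eps(\lambda)W_\lambda .
\]
Then $\omega$ is a non-degenerate symmetric bicharacter with $\omega(\lambda,\lambda)=1$, and
\begin{equation}\label{eq:quad}
\eps(\lambda+\mu)=\eps(\lambda)\eps(\mu)\omega(\lambda,\mu).
\end{equation}
The linear maps $W_\lambda\mapsto W_{\theta\lambda}$ and $W_\lambda\mapsto\overline{W_\lambda}$ are $*$-automorphisms of $M_n$, hence inner. In particular, $\sigma$, $\omega$ and $\eps$ are invariant under $\theta$. Since $\theta+\theta^{-1}=1$, we have
\begin{equation}\label{eq:theta}
\omega(\lambda,\theta\mu)\,\omega(\mu,\theta\lambda)=\omega(\lambda,\mu).
\end{equation}
Lastly, $M_\Lambda$ denotes the algebra of matrices indexed by $\Lambda$. Define $Z_\lambda,X_\lambda\in M_\Lambda$ by $Z_\lambda e_x=\omega(\lambda,x)e_x$ and $X_\lambda e_x=e_{x+\lambda}$. The products $Z_\lambda X_\mu$ form a basis of $M_\Lambda$, and $Z_\lambda X_\mu=\omega(\lambda,\mu)X_\mu Z_\lambda$.

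\section{A vertex-colored graph whose quantum automorphism group acts on a matrix algebra}\label{sec:graph}

We use four Hadamard matrices indexed by $\Lambda$:
\[
h_{01}(x,y)=h_{12}(x,y)=h_{00}(x,y)=\omega(x,y),\qquad h_{02}(x,y)=\omega(x,\theta y).
\]
We refer to the subscripts $01$, $12$, $02$, $00$ as \emph{links}.

\begin{definition}
The vertex-colored graph $G_n$ has three color classes $S_0,S_1,S_2$, each a copy of $\Lambda$. For each link $e=ij\in\{01,12,02\}$, it has two more color classes $A_e,B_e$, each a copy of $\Lambda\times\{\pm1\}$, and the following edges:
\begin{itemize}
\item $(x,a)\in A_e$ is adjacent to $x\in S_i$, and $(y,b)\in B_e$ is adjacent to $y\in S_j$;
\item $(x,a)\in A_e$ is adjacent to $(y,b)\in B_e$ if $ab=h_e(x,y)$.
\end{itemize}
The graph $G_n'$ is defined in the same way, using all four links.
\end{definition}

These graphs have $15n^2$ and $19n^2$ vertices, respectively. Each set $A_e\cup B_e$ induces a Hadamard graph. The relation $v^eh_e=h_ew^e$ below is the one by which Gromada \cite{Gro} defines quantum automorphisms of a Hadamard matrix.

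A \emph{signing} of a magic unitary $p$ is a matrix $v$ such that $v_{xy}=v_{xy}^*=v_{xy}^3$ and $v_{xy}^2=p_{xy}$ for all $x,y$. Distinct entries in a row or column of $v$ have product zero, so $v$ is unitary.

\begin{lemma}\label{lem:presentation}
Let $G\in\{G_n,G_n'\}$. Then $\OO(\Qut(G))$ is the universal $*$-algebra generated by magic unitaries $p^0,p^1,p^2$ indexed by $\Lambda$ and, for each link $e=ij$ of $G$, signings $v^e$ of $p^i$ and $w^e$ of $p^j$ such that $v^eh_e=h_ew^e$. Each of these matrices is a representation of $\Qut(G)$.
\end{lemma}

\begin{proof}
The matrix $u$ is block diagonal with respect to the colors. Let $p^i$ be its block on $S_i$. The edges between $S_i$ and $A_e$ impose on the block of $A_e$ the relations
\[
\sum_a u_{(x,a),(y,b)}=p^i_{xy}=\sum_b u_{(x,a),(y,b)} .
\]
A magic unitary satisfies these exactly when it has the form $u_{(x,a),(y,b)}=\frac12(p^i_{xy}+ab\,v^e_{xy})$ for a signing $v^e$ of $p^i$, and every signing gives a magic unitary in this way. Likewise, the block of $B_e$ is given by a signing $w^e$ of $p^j$.

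The biadjacency matrix between $A_e$ and $B_e$ has entries $\frac12(1+ab\,h_e(x,y))$. It intertwines the two blocks if and only if $v^eh_e=h_ew^e$, and then its transpose intertwines them in the other direction, by unitarity. For the last assertion, note that $v^e$ and $w^e$ are the restrictions of these blocks to the functions that are odd in the sign coordinate.
\end{proof}

It is convenient to pass to the Fourier transforms
\[
P^i_{\kappa\lambda}=n^{-2}\sum_{x,y\in\Lambda}\omega(\kappa,x)\,\omega(\lambda,y)\,p^i_{xy}.
\]
Each $P^i$ is a representation equivalent to $p^i$. Since $p^i$ is magic, we have $P^i_{0\lambda}=\delta_{0\lambda}$, and $Z_\lambda\mapsto\sum_\kappa Z_\kappa\otimes P^i_{\kappa\lambda}$ is a unital $*$-homomorphism on the diagonal matrices.

\begin{lemma}\label{lem:commute}
For every link $e=ij$ of $G$, we have
\begin{equation}\label{eq:commute}
P^i_{\kappa\lambda}P^j_{\nu\mu}=h_e(\kappa,\nu)\,h_e(\lambda,\mu)\,P^j_{\nu\mu}P^i_{\kappa\lambda}.
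\end{equation}
\end{lemma}

\begin{proof}
Write $h_e(x,y)=\omega(x,\tau y)$ with $\tau\in\{1,\theta\}$. The orthogonal matrix $H=h_e/n$ satisfies $HZ_\mu H^*=X_{\tau\mu}$. Since $v^e$ is a signing of $p^i$, and $v^e=Hw^eH^*$ with $w^e$ a signing of $p^j$, we get
\begin{equation}\label{eq:inner}
\begin{aligned}
v^e(Z_\lambda\otimes1)(v^e)^*&=\sum_\kappa Z_\kappa\otimes P^i_{\kappa\lambda},\\
v^e(X_{\tau\mu}\otimes1)(v^e)^*&=\sum_\nu X_{\tau\nu}\otimes P^j_{\nu\mu}.
\end{aligned}
\end{equation}
Now conjugate $Z_\lambda X_{\tau\mu}=h_e(\lambda,\mu)X_{\tau\mu}Z_\lambda$ by $v^e$ and compare the coefficients of $Z_\kappa X_{\tau\nu}$.
\end{proof}

Next we realize the signs $h_{01},h_{02},h_{12}$ as commutation relations in the algebra $\mathcal B=M_n\otimes M_\Lambda$. Put $m_\lambda=Z_{\theta^{-1}\lambda}X_\lambda$. By \eqref{eq:theta},
\begin{equation}\label{eq:m}
m_\lambda m_\mu=\omega(\lambda,\mu)\,m_\mu m_\lambda .
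\end{equation}
Therefore the unitaries $W_\lambda\otimes m_\lambda^*$ commute, and they form a projective representation of $\Lambda$. Rescale those indexed by an $\F_2$-basis of $\Lambda$ so that they square to $1$, and take products. This gives phases $z_\lambda$ such that, with $Y_\lambda=z_\lambda W_\lambda$, each of
\[
Z^0_\lambda=Y_\lambda\otimes m_\lambda^*,\qquad Z^1_\lambda=1\otimes Z_\lambda,\qquad Z^2_\lambda=1\otimes X_\lambda
\]
is a unitary representation of $\Lambda$. By the definition of $m_\lambda$, we have
\begin{equation}\label{eq:B}
Z^i_\lambda Z^j_\mu=h_{ij}(\lambda,\mu)\,Z^j_\mu Z^i_\lambda\qquad(i<j).
\end{equation}
The $n^6$ products $Z^0_\kappa Z^1_\lambda Z^2_\mu$ form a basis of $\mathcal B$. Hence $\mathcal B$ is the universal $*$-algebra generated by three unitary representations of $\Lambda$ satisfying \eqref{eq:B}.

\begin{theorem}\label{thm:action}
Let $G\in\{G_n,G_n'\}$ and $v=v^{12}$. There is a trace-preserving action $\gamma(Y_\lambda)=\sum_\kappa Y_\kappa\otimes c_{\kappa\lambda}$ of $\Qut(G)$ on $M_n$ whose coefficients satisfy
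\begin{equation}\label{eq:c}
v^*(m_\kappa^*\otimes P^0_{\kappa\lambda})\,v=m_\lambda^*\otimes c_{\kappa\lambda}.
\end{equation}
If $G=G_n'$, then the elements $c_{\kappa\lambda}$ commute with each other.
\end{theorem}

\begin{proof}
Write $\OO=\OO(\Qut(G))$ and $V=1\otimes v\in\mathcal B\otimes\OO$. We identify $M_n$ and $M_\Lambda$ with the two tensor factors of $\mathcal B$.

\smallskip\noindent\emph{Step 1: An action on $\mathcal B$.}
Set $\alpha(Z^i_\lambda)=\sum_\kappa Z^i_\kappa\otimes P^i_{\kappa\lambda}$. For each $i$ this is a unitary representation of $\Lambda$, and by \eqref{eq:commute} the three representations satisfy \eqref{eq:B}. So $\alpha$ extends to a unital $*$-homomorphism $\mathcal B\to\mathcal B\otimes\OO$. It is an action because each $P^i$ is a representation. By \eqref{eq:inner} for the link $12$, we have $\alpha(m)=V(m\otimes1)V^*$ for all $m\in M_\Lambda$.

\smallskip\noindent\emph{Step 2: Removing the inner part.}
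For $b\in M_n$, define $\gamma(b)=V^*\alpha(b)V$. This element commutes with $V^*\alpha(m)V=m\otimes1$ for all $m\in M_\Lambda$, so it lies in $M_n\otimes\OO$. Clearly $\gamma$ is a unital $*$-homomorphism and satisfies the counit axiom. In $\mathcal B\otimes\OO\otimes\OO$ we have $(\id\otimes\Delta)(V)=V_{12}V_{13}$ and $(\alpha\otimes\id)(V)=V_{12}V_{13}V_{12}^*$. Therefore
\begin{align*}
(\gamma\otimes\id)\gamma(b)&=V_{12}^*\,(\alpha\otimes\id)\big(V^*\alpha(b)V\big)\,V_{12}\\
&=(V_{12}V_{13})^*\,\big((\id\otimes\Delta)\alpha(b)\big)\,(V_{12}V_{13})=(\id\otimes\Delta)\gamma(b),
\end{align*}
so $\gamma$ is an action. Since $Z^0_\lambda=Y_\lambda\otimes m_\lambda^*$, we have $V^*\alpha(Z^0_\lambda)V=\sum_\kappa Y_\kappa\otimes m_\lambda^*\otimes c_{\kappa\lambda}$. Comparing the coefficients of $Y_\kappa$ gives \eqref{eq:c}.

\smallskip\noindent\emph{Step 3: The trace is preserved.}
Let $E=\tr\otimes\id:\mathcal B\to M_\Lambda$. We have $E(Z^0_\lambda m)=\delta_{0\lambda}m$ for $m\in M_\Lambda$. As $P^0_{0\lambda}=\delta_{0\lambda}$, it follows that $(E\otimes\id)\alpha=\alpha E$. Applying $E\otimes\id$ to $\alpha(b)=V\gamma(b)V^*$ gives
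\[
\tr(b)1=V\big(1\otimes(\tr\otimes\id)\gamma(b)\big)V^*,
\]
and so $(\tr\otimes\id)\gamma(b)=\tr(b)1$.

\smallskip\noindent\emph{Step 4: The fourth link.}
Let $G=G_n'$. By \eqref{eq:m} and by \eqref{eq:commute} for the link $00$, the elements $m_\kappa^*\otimes P^0_{\kappa\lambda}$ and $m_\nu^*\otimes P^0_{\nu\mu}$ commute up to the sign $\omega(\lambda,\mu)$. By \eqref{eq:c}, so do $m_\lambda^*\otimes c_{\kappa\lambda}$ and $m_\mu^*\otimes c_{\nu\mu}$. The first tensor factors already account for this sign, so $c_{\kappa\lambda}$ and $c_{\nu\mu}$ commute.
\end{proof}

\begin{remark}
The factor $\theta$ in $h_{02}$ is what makes the algebra in Theorem~\ref{thm:action} non-commutative. If $\theta$ were replaced by $1$, the matrices $m_\lambda$ would commute, and the same steps would only give an action on a set of $n^2$ points.
\end{remark}

\section{A representation that detects all quantum automorphisms of the matrix algebra}\label{sec:model}

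So far, nothing prevents the action $\gamma$ from being trivial. In this section, we start from the quantum automorphisms of $M_n$ and build a solution of the relations in Lemma~\ref{lem:presentation}. The magic unitaries below are a version of the Pauli matrix model \cite{BaMo} and of its operator-valued extension in \cite{BEHY}. What we add are compatible signings.

It will save space to index matrix entries by pairs $\bx=(x,y)$ and $\bk=(\kappa,\lambda)$ in $\Lambda^2$. We extend $\sigma,\omega,\eps,h_e$ to pairs by multiplying over the two coordinates. For example, $\omega(\bx,\bk)=\omega(x,\kappa)\omega(y,\lambda)$.

\begin{definition}
A \emph{Weyl family} on a Hilbert space $L$ is a family of unitaries $(R(\lambda))_{\lambda\in\Lambda}$ with $R(\lambda)R(\mu)=\sigma(\lambda,\mu)R(\lambda+\mu)$. Given $R$, we write $\rho(\bx)=R(x)\otimes R(y)$.

A unitary $U=\sum_\mu W_\mu\otimes U_\mu\in M_n\otimes B(K)$ is \emph{real} if every $U_\mu$ is self-adjoint. For $t\in B(K)$, we define $a^U_{\kappa\lambda}(t)$ by $U(W_\lambda\otimes t)U^*=\sum_\kappa W_\kappa\otimes a^U_{\kappa\lambda}(t)$. We then define operators on $L\otimes L\otimes K$ by
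\[
\Phi_{R,U}(t)=n^{-2}\sum_{\bk}\rho(\bk)\otimes a^U_\bk(t),\qquad p(R,U)_\bx=\rho(\bx)\,\Phi_{R,U}(1)\,\rho(\bx)^*.
\]
\end{definition}

Explicitly, $a^U_{\kappa\lambda}(t)=\sum_{\mu,\nu}\tr(W_\kappa^*W_\mu W_\lambda W_\nu^*)\,U_\mu tU_\nu$. These traces are real, so taking adjoints gives
\begin{equation}\label{eq:sym}
\tr(W_\kappa^*W_\mu W_\lambda W_\nu^*)=\eps(\kappa)\eps(\lambda)\tr(W_\kappa^*W_\nu W_\lambda W_\mu^*).
\end{equation}
Note also that
\begin{equation}\label{eq:expand}
\rho(\bx)\,\Phi_{R,U}(t)\,\rho(\bx)^*=n^{-2}\sum_\bk\omega(\bx,\bk)\,\rho(\bk)\otimes a^U_\bk(t).
\end{equation}

\begin{lemma}\label{lem:magic}
Let $R$ be a Weyl family and $U$ a real unitary. Then $\Phi_{R,U}$ is a \textup(non-unital\textup) $*$-homomorphism, and $p(R,U)$ is a magic unitary with Fourier transform $P_\bk=\rho(\bk)\otimes a^U_\bk(1)$.
\end{lemma}

\begin{proof}
The map $W_\kappa\otimes W_\lambda\mapsto\rho(\kappa,\lambda)$ is a $*$-representation of $M_n\otimes M_n$, so the first claim may be checked in any faithful representation of this algebra. Let $W_\kappa\otimes W_\lambda$ act on the Hilbert space $(M_n,\tr)$ by $b\mapsto W_\kappa bW_\lambda^*$. These operators form an orthogonal basis of $B(M_n)$, in which the rank one operator $|W_\mu\rangle\langle W_\nu|$ has coefficients $n^{-2}\tr(W_\kappa^*W_\mu W_\lambda W_\nu^*)$. Hence $\Phi_{R,U}(t)$ becomes
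\[
\sum_{\mu,\nu}|W_\mu\rangle\langle W_\nu|\otimes U_\mu tU_\nu=JtJ^*,\qquad\text{where } J\xi=\sum_\mu W_\mu\otimes U_\mu\xi .
\]
Since $J^*J=(\tr\otimes\id)(U^*U)=1$, this is a $*$-homomorphism.

It follows that the entries of $p(R,U)$ are projections, and \eqref{eq:expand} gives the Fourier transform. The rows and columns sum to $1$ provided that $a^U_{\kappa0}(1)=\delta_{\kappa0}$ and $a^U_{0\lambda}(1)=\delta_{0\lambda}$. The first identity says that $UU^*=1$. For the second, \eqref{eq:sym} gives
\[
a^U_{0\lambda}(1)=\eps(\lambda)(\tr\otimes\id)\big(U^*U(W_\lambda\otimes1)\big)=\delta_{0\lambda}.\qedhere
\]
\end{proof}

The next lemma solves the relations of a single link.

\begin{lemma}\label{lem:link}
Let $R,R'$ be Weyl families on $L$, let $U,U'\in M_n\otimes B(K)$ be real unitaries, and let $s\in B(K)$ be a self-adjoint unitary. Suppose that
\[
R(\lambda)R'(\mu)=\omega(\lambda,\mu)R'(\mu)R(\lambda)\quad\text{and}\quad U_\mu sU_\nu=U'_\nu sU'_\mu
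\]
for all $\lambda,\mu,\nu$. Then $v_\bx=\rho'(\bx)\,\Phi_{R,U}(s)\,\rho(\bx)$ defines a signing of $p(R,U)$, and there is a signing $w$ of $p(R',U')$ such that $v\omega=\omega w$.
\end{lemma}

\begin{proof}
The operators $D(\bx)=\rho(\bx)^*\rho'(\bx)$ commute with all $\rho(\by)$ and $\rho'(\by)$. Since $\rho$ and $\rho'$ have the same cocycle, $D$ is a unitary representation of $\Lambda^2$. In particular, each $D(\bx)$ is self-adjoint. We have
\begin{equation}\label{eq:v}
v_\bx=\eps(\bx)D(\bx)\cdot\rho(\bx)\,\Phi_{R,U}(s)\,\rho(\bx)^*,
\end{equation}
so $v$ is a signing of $p(R,U)$ by Lemma~\ref{lem:magic}.

The equation $v\omega=\omega w$ determines $w$ as $w_\by=n^{-2}\sum_\bx\omega(\by,\bx)v_\bx$. To compute this, consider the self-adjoint operator $g=n^{-2}\sum_\bx\eps(\bx)D(\bx)$. By \eqref{eq:quad},
\begin{gather*}
g^2=n^{-4}\sum_\bz\eps(\bz)D(\bz)\sum_\bx\omega(\bx,\bz)=1,\\
n^{-2}\sum_\bx\omega(\bz,\bx)\eps(\bx)D(\bx)=\eps(\bz)D(\bz)\,g .
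\end{gather*}
By \eqref{eq:sym} and the assumption on $s$, we also have $\eps(\bk)a^U_\bk(s)=a^{U'}_\bk(s)$. Inserting \eqref{eq:expand} into \eqref{eq:v}, we find
\begin{align*}
w_\by&=n^{-2}\sum_\bk\eps(\by+\bk)D(\by+\bk)\,g\,\rho(\bk)\otimes a^U_\bk(s)\\
&=\eps(\by)D(\by)\,g\cdot n^{-2}\sum_\bk\omega(\by,\bk)\,\rho'(\bk)\otimes a^{U'}_\bk(s)\\
&=\eps(\by)D(\by)\,g\cdot\rho'(\by)\,\Phi_{R',U'}(s)\,\rho'(\by)^* .
\end{align*}
The first factor is a self-adjoint unitary that commutes with the second. So $w$ is a signing of $p(R',U')$.
\end{proof}

From now on, let $\mathcal A=\OO(\Qut(M_n))$ if $G=G_n$, and $\mathcal A=\OO(\PU(n))$ if $G=G_n'$. In both cases, $\mathcal A$ is generated as an algebra by the coefficients $a_{\kappa\lambda}$ of its action $W_\lambda\mapsto\sum_\kappa W_\kappa\otimes a_{\kappa\lambda}$ on $M_n$.

\begin{lemma}\label{lem:U}
There is a real unitary $U\in M_n\otimes B(K)$ with the following properties.
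\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $a_\bk\mapsto a^U_\bk(1)$ is a faithful $*$-representation of $\mathcal A$.
\item There is a unitary $T\in B(K)$ with $TU_\mu T^*=U_{\theta\mu}$ for all $\mu$.
\item If $G=G_n'$, there is a self-adjoint unitary $s_0\in B(K)$ with $U_\mu s_0U_\nu=U_\nu s_0U_\mu$ for all $\mu,\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\sum_\mu W_\mu\otimes Q_\mu$ be the generating biunitary in a faithful representation of $\OO(U_n^+)$ if $G=G_n$, and of the commutative algebra $\OO(\mathrm U(n))$ if $G=G_n'$. Replace $Q_\mu$ by $Q_\mu\oplus Q_{\theta\mu}\oplus Q_{\theta^2\mu}$. The new summands are conjugates of $Q$ by scalar unitary matrices, so $Q$ still defines a faithful representation. Similarly, $\tilde Q=\sum_\mu W_\mu\otimes Q_\mu^*$ is a conjugate of $\bar Q$, hence biunitary. Put
\[
U_\mu=\begin{pmatrix}0&Q_\mu\\Q_\mu^*&0\end{pmatrix},\qquad s_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
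\]
Then $U$ is a real unitary. On $M_n\otimes1$, conjugation by $U$ is the direct sum of the conjugations by $Q$ and $\tilde Q$, so (a) follows from Theorem~\ref{thm:Wang}. For (b), let $T$ permute the three summands cyclically. For (c), the non-zero entries of $U_\mu s_0U_\nu$ are $Q_\mu Q_\nu$ and $Q_\mu^*Q_\nu^*$, which are symmetric in $\mu,\nu$ when $G=G_n'$.
\end{proof}

\begin{theorem}\label{thm:quotient}
The quantum group $\Qut(M_n)$ is a quotient of $\Qut(G_n)$, and the group $\PU(n)$ is a quotient of $\Qut(G_n')$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:Wang} and~\ref{thm:action}, there is a Hopf $*$-homomorphism
\[
\varphi:\mathcal A\to\OO(\Qut(G)),\qquad\varphi(a_{\kappa\lambda})=z_\kappa z_\lambda^{-1}c_{\kappa\lambda}.
\]
We will construct a $*$-representation of $\OO(\Qut(G))$, compute $c_{\kappa\lambda}$ in it, and deduce that $\varphi$ is injective.

\smallskip\noindent\emph{Step 1: The magic unitaries.}
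For $i\in\{0,1,2\}$, let $R_i(\lambda)=W^{(i)}_\lambda\otimes Z^i_\lambda\in M_n^{\otimes3}\otimes\mathcal B$, where the superscript $(i)$ indicates the tensor factor. These are Weyl families on a finite-dimensional space $L$, and by \eqref{eq:B},
\begin{equation}\label{eq:R}
R_i(\lambda)R_j(\mu)=h_{ij}(\lambda,\mu)R_j(\mu)R_i(\lambda)\qquad(i<j).
\end{equation}
Take $U$ from Lemma~\ref{lem:U}, and let $U^{(i)}$ be its copy on the $i$-th factor of $K^{\otimes3}$. Set $p^i=p(R_i,U^{(i)})$, acting on $L\otimes L\otimes K^{\otimes3}$.

\smallskip\noindent\emph{Step 2: The signings.}
The condition on $s$ in Lemma~\ref{lem:link} holds whenever $sU_\mu s=U'_\mu$ and all $U_\mu$ commute with all $U'_\nu$. Thus, for the links $ij=01$ and $ij=12$, we can apply that lemma with $s$ the flip of the factors $i$ and $j$ of $K^{\otimes3}$.

For the link $02$, put $R'(\lambda)=R_2(\theta^{-1}\lambda)$ and $U'_\mu=U^{(2)}_{\theta^{-1}\mu}$. Let $s=(T^{(2)})^*fT^{(2)}$, where $f$ is the flip of the factors $0$ and $2$. Then $sU^{(0)}_\mu s=U'_\mu$, so Lemma~\ref{lem:link} gives signings $v^{02}$ of $p^0$ and $w'$ of $p(R',U')$ with $v^{02}\omega=\omega w'$. By $\theta$-invariance, $p(R',U')_{\theta x,\theta y}=p^2_{xy}$. Hence $w^{02}_{xy}=w'_{\theta x,\theta y}$ is a signing of $p^2$, and $v^{02}h_{02}=h_{02}w^{02}$.

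For the link $00$ of $G_n'$, apply Lemma~\ref{lem:link} with $R=R'=R_0$, $U=U'=U^{(0)}$ and $s=s_0^{(0)}$.

By Lemma~\ref{lem:presentation}, these operators define a $*$-representation $\pi$ of $\OO(\Qut(G))$.

\smallskip\noindent\emph{Step 3: Computing $\pi(c_\bk)$.}
In this representation, $v=v^{12}$ has entries $v_\bx=\rho_2(\bx)\,\Phi\,\rho_1(\bx)$, where $\Phi=\Phi_{R_1,U^{(1)}}(s)$. Moreover $P^0_\bk=\rho_0(\bk)\,b_\bk$, where $b_\bk$ denotes $a^U_\bk(1)$ acting on factor $0$ of $K^{\otimes3}$. The operator $b_\bk$ commutes with every $v_\bx$.

Rewrite \eqref{eq:c} as $v(1\otimes c_{\kappa\lambda})=(m_\kappa^*\otimes P^0_{\kappa\lambda})\,v\,(m_\lambda\otimes1)$. Since $m_\lambda e_y=h_{02}(\lambda,y+\lambda)e_{y+\lambda}$, its entry at $\bx$ gives
\begin{align*}
v_\bx\,\pi(c_\bk)&=h_{02}(\bk,\bx+\bk)\,\rho_0(\bk)\,\rho_2(\bx+\bk)\,\Phi\,\rho_1(\bx+\bk)\,b_\bk\\
&=\rho_2(\bx+\bk)\,\rho_0(\bk)\,\Phi\,\rho_1(\bx+\bk)\,b_\bk\\
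&=\rho_2(\bx)\,\big(\rho_2(\bk)\rho_0(\bk)\big)\,\Phi\,\rho_1(\bx)\rho_1(\bk)\,b_\bk .
\end{align*}
In the last line, the two signs $\sigma(\bx,\bk)$ have canceled. By \eqref{eq:R}, the operator $\rho_2(\bk)\rho_0(\bk)$ commutes with all $\rho_1(\by)$, and hence with $\Phi$. So the last line equals $v_\bx\,\rho_2(\bk)\rho_0(\bk)\rho_1(\bk)\,b_\bk$. As $v$ is unitary, we conclude that
\begin{equation}\label{eq:pic}
\pi(c_{\kappa\lambda})=\Gamma(\kappa)\otimes\Gamma(\lambda)\otimes b_{\kappa\lambda},\qquad\text{where }\Gamma(\kappa)=R_2(\kappa)R_0(\kappa)R_1(\kappa).
\end{equation}

\smallskip\noindent\emph{Step 4: Injectivity.}
The unitaries $\Gamma(\kappa)$ and $\Gamma(\lambda)$ commute up to the sign
\[
\omega(\kappa,\lambda)^3\prod_{i<j}h_{ij}(\kappa,\lambda)h_{ij}(\lambda,\kappa)=\omega(\kappa,\lambda)\,\omega(\kappa,\theta\lambda)\,\omega(\lambda,\theta\kappa),
\]
which is $1$ by \eqref{eq:theta}. So they have a common eigenvector $\xi\in L$. By \eqref{eq:pic}, the subspace $\xi\otimes\xi\otimes K^{\otimes3}$ is invariant under $\pi\varphi(\mathcal A)$, and $\pi\varphi(a_\bk)$ acts on it as $\zeta_\bk b_\bk$ for some non-zero scalar $\zeta_\bk$.

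By Lemma~\ref{lem:U}(a), the $b_\bk$ generate a copy of $\mathcal A$. We thus obtain an endomorphism $\psi$ of $\mathcal A$ with $\psi(a_\bk)=\zeta_\bk a_\bk$ and $\ker\varphi\subseteq\ker\psi$. For every $d$, the span of the monomials of degree at most $d$ in the $a_\bk$ is finite-dimensional, and $\psi$ maps it onto itself. Hence $\psi$ is injective, and so is $\varphi$.
\end{proof}

\begin{remark}
Since $\Qut(M_2)=\SO(3)$, the group $\SO(3)$ is already a quotient of the quantum automorphism group of the vertex-colored graph $G_2$, which has $60$ vertices.
\end{remark}

\section{Removing all classical symmetry while keeping every quotient}\label{sec:asym}

We now attach labels to the vertices that classical automorphisms must respect, but quantum automorphisms need not. A map $\ell:V(G)\to\{0,1\}^r$ is \emph{distinguishing} if no non-trivial automorphism of $G$ preserves it.

\begin{definition}
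Let $F_0,F_1$ be the graphs from Theorem~\ref{thm:DRS}(a), with vertex set $\Omega$. For a vertex-colored graph $G$ and a map $\ell:V(G)\to\{0,1\}^r$, we define $G^\ell$ as follows. For every $x\in V(G)$ and $i\in[r]$, add to $G$ a copy of $F_{\ell_i(x)}$ on the vertices $(x,i,f)$ with $f\in\Omega$, and join all these vertices to $x$. Introduce $r$ new colors, and give $(x,i,f)$ the $i$-th of them.
\end{definition}

\begin{proposition}\label{prop:asym}
The quantum group $\Qut(G)$ is a quotient of $\Qut(G^\ell)$. If $\ell$ is distinguishing, then $G^\ell$ is asymmetric.
\end{proposition}

\begin{proof}
The set $V(G)$ is a union of color classes of $G^\ell$. So the corresponding block of the fundamental representation defines a Hopf $*$-homomorphism $\iota:\OO(\Qut(G))\to\OO(\Qut(G^\ell))$.

Let $q$ be as in Theorem~\ref{thm:DRS}(a). Put $q^{01}=q$ and $q^{10}=q^T$, and let $q^{00}=q^{11}$ be the identity matrix. These are magic unitaries with $A_{F_a}q^{ab}=q^{ab}A_{F_b}$. With $u$ the fundamental representation of $\Qut(G)$, set
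\[
\tilde u_{xy}=u_{xy}\otimes1,\qquad\tilde u_{(x,i,f),(y,i,f')}=u_{xy}\otimes q^{\ell_i(x)\ell_i(y)}_{ff'},
\]
and let all other entries of $\tilde u$ be zero. Summing the second expression over $f$ or over $f'$ gives $\tilde u_{xy}$. It follows that $\tilde u$ is a magic unitary which respects the edges between $V(G)$ and the new vertices. It respects the edges of $G$ because $u$ does, and the edges inside the attached graphs by the choice of $q^{ab}$. So $\tilde u$ defines a $*$-homomorphism on $\OO(\Qut(G^\ell))$. Its composition with $\iota$ is $a\mapsto a\otimes1$, so $\iota$ is injective.

An automorphism of $G^\ell$ restricts to an automorphism $\tau$ of $G$, and maps the copy of $F_{\ell_i(x)}$ at $x$ isomorphically onto the copy of $F_{\ell_i(\tau x)}$ at $\tau x$. Since $F_0\not\cong F_1$, the map $\tau$ preserves $\ell$. If $\ell$ is distinguishing, then $\tau$ is the identity. As $F_0$ and $F_1$ are asymmetric, the whole automorphism is then trivial.
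\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $\ell$ injective and take $G'=\operatorname{dc}(G^\ell)$.
\end{proof}

For our graphs, labels of bounded length are enough. We show this by the counting argument of Russell and Sundaram \cite{RuSu}.

\begin{lemma}\label{lem:dist}
The graphs $G_n$ and $G_n'$ have distinguishing maps with $r=23$.
\end{lemma}

\begin{proof}
An automorphism is a scalar solution of the relations in Lemma~\ref{lem:presentation}. Consider a link $e=ij$, and suppose that $P^i_{\kappa\lambda}$ and $P^i_{\kappa'\lambda}$ are non-zero. For every $\nu$ there is a $\mu$ with $P^j_{\nu\mu}\ne0$, and then \eqref{eq:commute} gives $h_e(\kappa,\nu)=h_e(\lambda,\mu)=h_e(\kappa',\nu)$. Hence $\kappa=\kappa'$. So the permutation $p^i$ sends each character of $\Lambda$ to a multiple of a character, which means that it is $\F_2$-affine. The same argument applies to $p^j$.

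If $p^0,p^1,p^2$ are all trivial, then $v^e$ and $w^e$ are diagonal sign matrices, and $v^eh_e=h_ew^e$ forces $v^e=w^e=\pm1$. There are at most $(n^2)^{2k+1}$ affine permutations of $\Lambda$, so the number of automorphisms is at most $2^4n^{6(2k+1)}=2^{12k^2+6k+4}$. Also, every non-trivial automorphism moves at least $n^2/2$ vertices. It therefore preserves a uniformly random map to $\{0,1\}^r$ with probability at most $2^{-rn^2/4}$. Since $23\cdot4^{k-1}>12k^2+6k+4$ for all $k\ge1$, some map is distinguishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G\in\{G_n,G_n'\}$, and take $\ell$ from Lemma~\ref{lem:dist}. The graph $G^\ell$ has $O(n^2)$ vertices and a bounded number of colors. By Theorem~\ref{thm:quotient}, Proposition~\ref{prop:asym} and Theorem~\ref{thm:DRS}(b), the graph $\operatorname{dc}(G^\ell)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
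The antipode $u_{xy}\mapsto u_{yx}$ of $\Qut(G)$ is an involution, and this property passes to quotients and quantum subgroups. So every subquotient is of Kac type.

Conversely, let $\GG$ be of Kac type, with a unitary fundamental representation $u$ of dimension $d$. Choose $n=2^k$ with $d<n\le2d$. Then $\hat u=u\oplus1_{n-d}$ is biunitary, so conjugation by $\hat u$ induces a Hopf $*$-homomorphism $\OO(\Qut(M_n))\to\OO(\GG)$. Its image contains $\hat u_{ij}\hat u_{nn}^*=u_{ij}$ for all $i,j\le d$, so it is surjective. Thus $\GG$ is a quantum subgroup of $\Qut(M_n)$, and Theorem~\ref{thm:B} completes the proof.
\end{proof}

\begin{remark}\label{rmk:sharp}
Both operations in the definition of a subquotient are needed. A classical subgroup of $\Qut(G)$ lies in $\Aut(G)$, so it is finite. On the other hand, each $\Qut(G)$ has only countably many irreducible representations, so only countably many compact matrix quantum groups are quotients of some $\Qut(G)$. The duals of finitely generated groups already form an uncountable family of Kac type. The same counting idea is used in \cite{BM}.
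\end{remark}

\section{Large Lie groups need large graphs}\label{sec:lower}

In this section, $n\ge2$ is arbitrary. The lower bound rests on the following form of the Pimsner--Popa inequality \cite{PP}.

\begin{lemma}\label{lem:index}
Let $A\subseteq B$ be a unital inclusion of finite-dimensional $C^*$-algebras, and let $E:B\to A$ be a conditional expectation such that $NE-\id$ is completely positive. If $N<n^2$, then every continuous action of $\SU(n)$ on $B$ that fixes $A$ pointwise is trivial.
\end{lemma}

\begin{proof}
Since $\SU(n)$ is connected and simply connected, the action is implemented by a continuous homomorphism into the unitary group of $B$. Its image commutes with $A$. If the action is non-trivial, then $A'\cap B$ has a simple summand $M_m$ with $m\ge n$. The unit $f$ of this summand lies under a minimal central projection $z$ of $A$.

The expectation maps $A'\cap B$ into the center of $A$. So for $x\in M_m$ we have $E(x)=\phi(x)z$, where $\phi$ is a positive functional with $\phi(f)\le1$. Compressing $NE-\id$ by $f$, we see that $\Psi(x)=N\phi(x)f-x$ is completely positive on $M_m$. Positivity of its Choi matrix gives
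\[
0\le\sum_{i,j=1}^m\langle e_i,\Psi(e_{ij})e_j\rangle=N\phi(f)-m^2\le N-n^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\HH$ be a quotient of $\Qut(G)$ that has $\SU(n)$ or $\PU(n)$ as a subgroup, and suppose that $N=|V(G)|<n^2$. For an action $\beta$ of $\Qut(G)$ on a finite-dimensional $C^*$-algebra $B$, put
\[
B^\flat=\{b\in B:\beta(b)\in B\otimes\OO(\HH)\}.
\]
This is a unital $*$-subalgebra, and $\beta(B^\flat)\subseteq B^\flat\otimes\OO(\HH)$ by coassociativity. Hence $\SU(n)$ acts on $B^\flat$. Every equivariant linear map $B\to C$ restricts to an equivariant map $B^\flat\to C^\flat$.

Let $u$ be the fundamental representation of $\Qut(G)$. Let $\Qut(G)$ act on $B_{2m}=M_N^{\otimes m}$ by conjugation with $u^{\otimes m}$. Put $B_{2m+1}=B_{2m}\otimes\C^N\subseteq B_{2m+2}$, where $\C^N$ denotes the diagonal matrices. Since $u$ is magic, conjugation by $u$ preserves the trace of $M_N$ and commutes with the projection onto the diagonal. Therefore all inclusions in the tower
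\[
\C=B_0\subseteq B_1\subseteq B_2\subseteq\cdots
\]
are equivariant, and so are the trace-preserving conditional expectations $E:B_{j+1}\to B_j$. Each $E$ is the average over a cyclic group of $N$ automorphisms of $B_{j+1}$, given by conjugating the last tensor factor with a shift matrix or a clock matrix. So $NE-\id$ is completely positive. By Lemma~\ref{lem:index} and induction, $\SU(n)$ acts trivially on every $B_j^\flat$.

Let $w$ be an irreducible representation of $\HH$. It occurs on a subspace $K$ of some $u^{\otimes m}$. The all-ones vector $\eta$ is fixed by $u^{\otimes m}$, so the operators $|\xi\rangle\langle\eta|$ with $\xi\in K$ form a copy of $w$ inside $B_{2m}^\flat$. Hence $\SU(n)$ acts trivially in every representation of $\HH$. This contradicts the surjectivity of the map from $\OO(\HH)$ to $\OO(\SU(n))$ or $\OO(\PU(n))$.
\end{proof}

Theorem~\ref{thm:A} does not say which quantum groups occur as quotients, without passing to a subgroup. Our construction uses real Hadamard matrices and conjugation actions, so it only reaches projective groups in dimensions that are powers of two. We do not know whether $\PU(3)$ or $\SU(2)$ is a quotient of the quantum automorphism group of a graph, nor whether every finite quantum group is.

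\end{document}
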